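\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\bf RELATIVE ASYMPTOTIC FOR NIKISHIN SYSTEMS OF LOG-GASES\\
AND SZEG\H{O}'S THEOREM FOR $\beta\leq 2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The multiple orthogonal polynomials of a Nikishin system are the mean characteristic polynomials of a chain of log-gases with exponent $\beta=2$. We consider such chains on closed analytic curves for every $0<\beta\leq 2$, where orthogonality is no longer available. We prove relative asymptotic for measurable weights, with no smoothness assumption, and describe the limit by a boundary value problem of Nikishin type. The case of one circle is Szeg\H{o}'s theorem for the circular $\beta$-ensemble, together with a central limit theorem. Some restriction on $\beta$ is necessary: for $\beta=4$, Szeg\H{o}'s theorem fails for a continuous positive weight.
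\end{abstract}

\section{Introduction}

Let $\sigma_1,\ldots,\sigma_m$ be finite positive measures with compact support in the plane, consecutive supports being disjoint, and let $\beta>0$. Given ${\bf n}=(n_1,\ldots,n_m)\in\mathbb{Z}_+^m$, put $N_k=n_k+\cdots+n_m$. We place $N_k$ points $x_{k,i}$ on the support of $\sigma_k$, with joint distribution proportional to
\begin{equation}\label{gas}
\prod_{k=1}^m\prod_{i<j}|x_{k,i}-x_{k,j}|^{\beta}\,
\prod_{k=1}^{m-1}\prod_{i,j}|x_{k,i}-x_{k+1,j}|^{-\beta/2}\,
\prod_{k,i}d\sigma_k(x_{k,i})\,.
\end{equation}
We call (\ref{gas}) a {\em Nikishin system of log-gases}, and we set
\[
Q_{{\bf n},k}(z)=\E\prod_{i=1}^{N_k}(z-x_{k,i})\,,\qquad k=1,\ldots,m\,.
\]
If the measures live on real intervals, consecutive ones being disjoint, $n_1\geq\cdots\geq n_m$, and $\beta=2$, then $Q_{{\bf n},1}$ is the multiple orthogonal polynomial of the Nikishin system $\mathcal{N}(\sigma_1,\ldots,\sigma_m)$ (see \cite{Kui}).

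In that setting, L\'opez Garc\'ia and L\'opez Lagomasino \cite{LL} found the limit of $\widetilde Q_{{\bf n},k}/Q_{{\bf n},k}$, where the tilde refers to measures multiplied by rational functions. For $m=2$ they later treated general perturbations \cite{LL2}, in the spirit of M\'at\'e, Nevai, and Totik \cite{MNT}. Aptekarev \cite{Apt} had obtained strong asymptotic in the Szeg\H{o} class. These theorems require no smoothness of the measures, and their proofs rest on orthogonality relations, which disappear when $\beta\neq2$. We ask whether this insensitivity to the fine structure of the measures is due to orthogonality, or is a property of (\ref{gas}) itself. We show that, on closed curves, it holds for all $\beta\leq2$.

Let $\Gamma_1,\ldots,\Gamma_m$ be analytic Jordan curves, and let $\Omega_k\ni\infty$ be the exterior of $\Gamma_k$. We assume that $\Gamma_{k+1}\subset\Omega_k$, $\Gamma_k\subset\Omega_{k+1}$, and $d\sigma_k=w_k|dx|$. A weight $w_k\geq0$ is {\em admissible} if it is measurable and bounded, and $w_k^{-s}$ is integrable for some $s>0$.

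Given real functions $u_k\in L^1(\Gamma_k)$, there is a unique system of functions $\mathcal{F}_k=\mathcal{F}_k(\cdot\,;u)$, analytic and zero free in $\Omega_k$, with $\mathcal{F}_k(\infty)=1$, such that $\log|\mathcal{F}_k|$ is the solution of the Dirichlet problem with boundary values
\begin{equation}\label{bvp}
\log|\mathcal{F}_k|=\tfrac12\log|\mathcal{F}_{k-1}\mathcal{F}_{k+1}|-u_k/\beta+\mbox{const}\quad\mbox{on }\Gamma_k\,,\qquad \mathcal{F}_0\equiv\mathcal{F}_{m+1}\equiv1
\end{equation}
(see section 5). The function $\log\mathcal{F}_k$ is linear in $u$, and we extend it linearly to complex $u$. Our main result is the following.

\begin{theo}\label{main}
Let $0<\beta\leq2$, and let $(w_k)$, $(\widetilde w_k)$ be two systems of admissible weights. Let $\Lambda$ be a sequence of distinct multi-indices along which $\max_kn_k-\min_kn_k$ is bounded. Then, with $u_k=\log(\widetilde w_k/w_k)$,
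\begin{equation}\label{rel}
\lim_{{\bf n}\in\Lambda}\frac{\widetilde Q_{{\bf n},k}(z)}{Q_{{\bf n},k}(z)}=\mathcal{F}_k(z;u)\,,\qquad k=1,\ldots,m\,,
\end{equation}
uniformly on compact subsets of $\Omega_k$. The statement remains valid for $\widetilde w_k=r_kw_k$, where $r_k$ is a rational function with complex coefficients and no zeros or poles on or inside $\Gamma_k$. In that case the total mass of the perturbed measure $(\ref{gas})$ is different from zero for all large $|{\bf n}|$.
\end{theo}

The difficulty is already present for a single circle, where we prove more. Let $\nu$ be the normalized arc length on $\T=\{|z|=1\}$, $\widehat u(j)=\int z^{-j}u\,d\nu$, $G(w)=\exp\int\log w\,d\nu$, and
\[
Z_n(w)=\frac1{n!}\int_{\T^n}\prod_{i<j}|z_i-z_j|^\beta\prod_{i=1}^nw(z_i)\,d\nu(z_i)\,.
\]
By $\E_n^w$ we denote the expectation for the corresponding probability measure on $\T^n$.

\begin{theo}\label{circle}
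Let $0<\beta\leq2$. Assume that $w^p+w^{-s}\in L^1(\nu)$ for some $p>1$ and $s>0$, and put $\ell=\log w$. Then
\begin{equation}\label{szego}
\lim_{n\to\infty}\frac{Z_{n+1}(w)}{Z_n(w)}\,\frac{Z_n(1)}{Z_{n+1}(1)}=G(w)\,.
\end{equation}
For every complex function $f$ analytic near $\T$ with $\widehat f(0)=0$,
\begin{equation}\label{clt}
\lim_{n\to\infty}\E_n^w\,e^{\sum_if(z_i)}=\exp\Big(\frac2\beta\sum_{j\geq1}j\big[\widehat f(j)\widehat f(-j)+\widehat f(j)\widehat\ell(-j)+\widehat f(-j)\widehat\ell(j)\big]\Big).
\end{equation}
\end{theo}

For $\beta=2$, $Z_n$ is a Toeplitz determinant and (\ref{szego}) is Szeg\H{o}'s theorem. For $\beta\neq2$, the results known to us require regularity of the weight. Johansson \cite{Joh} treated smooth weights, and Lambert \cite{Lam} lowered the smoothness. For $\beta\leq2$ one can reach $\log w\in H^{1/2}$ by means of Jack polynomials \cite{JM,Gor}. Fisher--Hartwig weights are studied in \cite{LN}, and general curves or interactions, with smooth data, in \cite{CJ,BGK}. As far as we know, (\ref{szego}) and (\ref{clt}) are new for every $\beta<2$ even when $w$ is continuous and positive.

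In section 6 we show that (\ref{szego}) fails for such a weight when $\beta=4$. A related failure of the central limit theorem at $\beta=4$ was observed in \cite{Lam}. The threshold $\beta=2$ agrees with the physical picture of pinning by a periodic potential \cite{Sch}. We do not settle the other values $\beta>2$, the case of intervals when $\beta<2$, or the case in which $\log w$ is merely integrable.

The proof writes the gas as an average of gases with $\beta=2$, whose measure of orthogonality is $w$ times a Gaussian multiplicative chaos. For smooth interactions, an averaging of this kind was used by G\"otze and Venker \cite{GV}. The Verblunsky coefficients of the chaos were found by Chhaibi and Najnudel \cite{CN}. The main new step is Lemma \ref{key}, in which the monotonicity of the norms of orthogonal polynomials turns estimates with error $e^{o(n)}$ into estimates with error $1+o(1)$.

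Sections 2 and 3 collect auxiliary and known results. Theorem \ref{circle} is proved in section 4, and Theorem \ref{main} in section 5. The letters $c$ and $C$ stand for positive constants independent of $n$.

\section{Some lemmas}

Put $u_+(z)=\sum_{j\geq1}\widehat u(j)z^j$. For $\rho>1$, let $\A_\rho$ be the space of real functions on $\T$ with $\widehat u(0)=0$ and $\|u\|:=\sum_{j\geq1}|\widehat u(j)|\rho^j<\infty$. We write
\[
X_j=\sum_i\overline z_i^{\,j}\,,\qquad S(u)=\sum_iu(z_i)=2\re\sum_{j\geq1}\overline{\widehat u(j)}X_j\,,
\]
\[
V(u,v)=\frac2\beta\sum_{j\geq1}j\re\big(\overline{\widehat u(j)}\,\widehat v(j)\big)\,,\qquad V(u)=V(u,u)\,.
\]

\begin{lem}\label{bounds}
Let $0<\beta\leq2$.
\begin{itemize}
\item[a)] $\E_n^1\prod_ig(z_i)\leq(\int g\,d\nu)^n$ for every $g\geq0$.
\item[b)] $\E_n^1e^{S(u)}\leq e^{V(u)}$ for every $u\in\A_\rho$.
\item[c)] If $u\in L^1(\nu)$ is real and $e^{pu}\in L^1(\nu)$ for some $p>1$, then $\E_n^1e^{\sum_iu(z_i)}=e^{n\widehat u(0)+o(n)}$.
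\end{itemize}
\end{lem}

{\bf Proof.} a) Regard $Z_n$ as a function of a measure $\sum t_a\delta_{\zeta_a}$. For $\beta=2$ it is the determinant of $\sum t_av_av_a^*$, where $v_a=(1,\zeta_a,\ldots,\zeta_a^{n-1})^T$. This is a homogeneous multiaffine real stable polynomial in $t$, and so it is strongly log-concave. Such a polynomial stays strongly log-concave when its coefficients are raised to a power in $(0,1]$ (see \cite{ALOV,BH}). Hence $\log Z_n$ is concave on positive discrete measures when $\beta\leq2$ and, by weak continuity, on all positive measures. It is also invariant under rotations. Averaging the rotations of $g\,d\nu$ gives a).

b) This argument is taken from \cite{JM,Gor}. Let $P_\lambda$ be the Jack polynomials with parameter $\alpha=2/\beta\geq1$, and $p_j$ the power sums. By \cite[VI.10]{Mac},
\[
\exp\sum_jp_j(z)p_j(y)/(\alpha j)=\sum_\lambda b_\lambda P_\lambda(z)P_\lambda(y)\,,\qquad b_\lambda>0\,.
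\]
The $P_\lambda(z_1,\ldots,z_n)$ are orthogonal for $\E_n^1$, they vanish if $\lambda$ has more than $n$ rows, and otherwise
\[
b_\lambda\,\E_n^1|P_\lambda|^2=\prod_{(i,j)\in\lambda}\frac{n+(j-1)\alpha-(i-1)}{n+j\alpha-i}\leq1\,.
\]
Take $p_j(y)=\alpha j\widehat u(j)$. Then $\E_n^1e^{S(u)}\leq\sum_\lambda b_\lambda|P_\lambda(y)|^2=e^{V(u)}$.

c) The lower bound is Jensen's inequality. Given $\delta>0$, truncation and Fej\'er means provide a real trigonometric polynomial $f$ with $\widehat f(0)\leq\widehat u(0)+\delta$ and $\int e^{p(u-f)}d\nu\leq e^\delta$. H\"older's inequality, with a) applied to $e^{p(u-f)}$ and b) to a multiple of $f-\widehat f(0)$, gives the upper bound $C(f)e^{n(\widehat u(0)+2\delta)}$. \hfill $\Box$

\medskip
Let $\mu$ be a finite measure on $\T$ with infinite support. We denote by $\Phi_j(z;\mu)$ its monic orthogonal polynomials, by $\Phi_j^*$ the reversed ones, by $\alpha_j$ its Verblunsky coefficients, and we put $h_j(\mu)=\int|\Phi_j|^2d\mu$. Recall (see \cite{Sim}) that $h_{j+1}=(1-|\alpha_j|^2)h_j$, and that $\Phi_j^*$, which has no zeros in the closed unit disk, minimizes $\int|P|^2d\mu$ under the conditions $\deg P\leq j$, $P(0)=1$. Moreover,
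\[
D_n(\mu):=\frac1{n!}\int\prod_{i<j}|z_i-z_j|^2\prod_id\mu(z_i)=h_0(\mu)\cdots h_{n-1}(\mu)\,.
\]
The associated probability measure on $\T^n$ will be called the {\em orthogonal ensemble} of $\mu$. The next two lemmas are versions of Szeg\H{o}'s extremal argument.

\begin{lem}\label{extremal}
If $\deg P\leq N$, $P(0)=1$, and $\int|P|^2d\mu\leq(1+\delta)h_N(\mu)$, then
\[
\Big|\frac{P(z)}{\Phi_N^*(z;\mu)}-1\Big|^2\leq\frac{\delta}{1-|z|^2}\,,\qquad|z|<1\,.
\]
\end{lem}

{\bf Proof.} The polynomial $P-\Phi_N^*$ is orthogonal to $\Phi_N^*$, so its squared norm is at most $\delta h_N$. By the Christoffel--Darboux formula, the reproducing kernel of the polynomials of degree $\leq N$ is at most $|\Phi_N^*(z)|^2/(h_N(1-|z|^2))$ on the diagonal. \hfill $\Box$

\begin{lem}\label{analytic}
Fix $\rho>1$ and $t<1$, and let $\delta>0$ be small. Assume that $u\in\A_\rho$, $n\geq2k$, and
\[
h_{n-2k}(\mu)\leq e^\delta h_{n+2k}(\mu)\,,\qquad e^{2\|u\|}\rho^{-k}\leq(\rho-1)\delta\,.
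\]
Then, for $|j-n|\leq k$ and $|z|\leq t$,
\[
\Big|\log\frac{h_j(e^u\mu)}{h_n(\mu)}\Big|\leq C\delta\,,\qquad
\Big|\log\frac{\Phi_n^*(z;e^u\mu)}{\Phi_n^*(z;\mu)}+u_+(z)\Big|\leq C\sqrt\delta\,,
\]
where $C$ depends only on $t$.
\end{lem}

{\bf Proof.} Let $q^\pm$ be the Taylor polynomial of degree $k$ of $e^{\pm u_+}$. Cauchy's estimates give $|q^\pm e^{\mp u_+}-1|\leq\delta$ for $|z|\leq1$. Also $e^u=|e^{u_+}|^2$ on $\T$. Using $q^+\Phi_j^*(\cdot\,;e^u\mu)$ and $q^-\Phi_{j-k}^*(\cdot\,;\mu)$ as test polynomials, we get
\[
(1+\delta)^{-2}h_{j+k}(\mu)\leq h_j(e^u\mu)\leq(1+\delta)^2h_{j-k}(\mu)\,,
\]
which is the first assertion. For the second, apply Lemma \ref{extremal} with $N=n+k$ to both $q^+\Phi_n^*(\cdot\,;e^u\mu)$ and $\Phi_n^*(\cdot\,;\mu)$. \hfill $\Box$

\begin{lem}\label{moments}
Let $\zeta_1,\ldots,\zeta_n$ be the zeros of $\Phi_n(\cdot\,;\mu)$. In the $n$ point orthogonal ensemble of $\mu$,
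\[
\E|X_j-\E X_j|^2\leq j\,,\qquad\Big|\E X_j-\sum_i\overline\zeta_i^{\,j}\Big|\leq j\sqrt{1-h_{n+j}/h_n}\,.
\]
\end{lem}

{\bf Proof.} In $L^2(\mu)$, let $T$ be multiplication by $z$, and $P$ the orthogonal projection onto the polynomials of degree $<n$. The ensemble is determinantal with kernel $P$. Thus $\E\overline X_j=\tr PT^jP$, and the variance is the squared Hilbert--Schmidt norm of $(I-P)T^jP$, a contraction of rank at most $j$.

On the range of $P$, the operator $A=PTP$ has characteristic polynomial $\Phi_n$, and
\[
PT^jP-A^j=\sum_{l=1}^{j-1}PT^l\,(I-P)TP\,A^{j-1-l}\,.
\]
The range of $(I-P)TP$ is spanned by the unit vector $\varphi_n=\Phi_n/\sqrt{h_n}$. Therefore, the trace of the $l$-th term is at most $\|PT^l\varphi_n\|$ in modulus. Since $z^l\Phi_n$ is monic of degree $n+l$, we have $\|PT^l\varphi_n\|^2\leq1-h_{n+l}/h_n$. \hfill $\Box$

\section{Known properties of multiplicative chaos}

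Let $0<\beta<2$, and put $\gamma^2=2-\beta$, $b=2/\gamma^2>1$. Let $\psi$ be the centered real Gaussian field on $\T$ with covariance $\gamma^2\log(1/|z-z'|)$. That is, $\widehat\psi(0)=0$, and the $\widehat\psi(j)$, $j\geq1$, are independent rotation invariant complex Gaussian variables with $\E|\widehat\psi(j)|^2=\gamma^2/(2j)$. Let $M=M(\psi)$ be its multiplicative chaos, normalized by $\E M=\nu$. The following facts are standard (see \cite{Kah,BP}); the last one is the Girsanov formula for the chaos, applied $n$ times.

\begin{pro}\label{chaos}
Almost surely, $M$ is finite, has no atoms, and has full support. For each real trigonometric polynomial $u$, $M(\psi+u)=e^uM(\psi)$ almost surely. For measurable $H\geq0$,
\[
\E\int H(z,\psi)\prod_{i=1}^ndM(z_i)=\int\E\,H\Big(z,\psi-\gamma^2\sum_i\log|\cdot-z_i|\Big)\prod_{i<j}|z_i-z_j|^{-\gamma^2}\prod_id\nu(z_i)\,.
\]
\end{pro}

The next result is the main theorem of \cite{CN}, whose parameter $\beta$ is our $2b$.

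\begin{pro}\label{CN}
The Verblunsky coefficients of $M$ are independent and rotation invariant. The variable $e_j=-\log(1-|\alpha_j|^2)$ is exponential with rate $b(j+1)$, and
\[
M(\T)=\prod_{j\geq0}e^{e_j}\Big(1-\frac1{b(j+1)}\Big)\,.
\]
\end{pro}

Since $2-\gamma^2=\beta$, Proposition \ref{chaos} gives
\begin{equation}\label{mixture}
Z_n(w)=\E\,D_n(wM)\,.
\end{equation}
Let $\mathbb{J}_n$ be the law of the pair $(z,\psi)$ proportional to $\prod_{i<j}|z_i-z_j|^2\prod_idM(z_i)\,d\PP(\psi)$, where $\PP$ is the Gaussian law. Under $\mathbb{J}_n$:
\begin{itemize}
\item $z$ is distributed according to $\E_n^1$;
\item given $\psi$, $z$ is the orthogonal ensemble of $M$;
\item given $z$, $j\widehat\psi(j)$ has mean $\gamma^2X_j/2$ and variance $\gamma^2j/2\leq j$;
\item $\psi$ has law $d\QQ_n=D_n(M)\,d\PP/Z_n(1)$.
\end{itemize}
By Proposition \ref{CN},
\begin{equation}\label{hn}
\log h_n(M)=\sum_{j<n}\log\Big(1-\frac1{b(j+1)}\Big)+\sum_{j\geq n}\Big[e_j+\log\Big(1-\frac1{b(j+1)}\Big)\Big].
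\end{equation}
Thus $D_n(M)$ is a normalized product of the independent factors $\exp(\min(j+1,n)e_j)$, which converges in $L^1$ by Kakutani's theorem. Under $\QQ_n$, the $\alpha_j$ are therefore still independent and rotation invariant, and $e_j$ is exponential with rate
\begin{equation}\label{rate}
r_j^{(n)}=b(j+1)-\min(j+1,n)\geq(b-1)(j+1)\,.
\end{equation}
Define $\log\eta_n=\E_{\QQ_n}\log h_n(M)$. From (\ref{hn}) and (\ref{rate}), $\eta_{n+1}/\eta_n\to1$.

We say that a property holds {\em with overwhelming probability} if, for some $c>0$ and all large $n$, it fails with $\QQ_n$-probability at most $e^{-cn}$. We need three consequences of (\ref{rate}).

\begin{lem}\label{reference}
Let $\delta>0$ and $t<1$.
\begin{itemize}
\item[a)] $\QQ_n(A)^2\leq e^{C(j-n)^2/n}\,\QQ_j(A)$ for every event $A$, if $|j-n|\leq cn$.
\item[b)] For some $\varepsilon>0$, with overwhelming probability, $|\log(h_j(M)/\eta_n)|\leq\delta$ for all $|j-n|\leq\varepsilon n$.
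\item[c)] With overwhelming probability, $|\log\Phi_n^*(z;M)+\psi_+(z)|\leq\delta$ for all $|z|\leq t$.
\end{itemize}
\end{lem}

{\bf Proof.} a) The density of the exponential law of rate $r$ with respect to that of rate $r'$ has second moment $(1-(r'-r)^2/r^2)^{-1}$. The rates $r_i^{(n)}$ and $r_i^{(j)}$ coincide for $i<\min(n,j)$, and differ by at most $|j-n|$ otherwise. So $\E_{\QQ_j}(d\QQ_n/d\QQ_j)^2\leq e^{C(j-n)^2/n}$, and the Cauchy--Schwarz inequality applies.

b) For $|\lambda|\leq cn$, (\ref{hn}) and (\ref{rate}) give
\[
\E_{\QQ_n}(h_n(M)/\eta_n)^\lambda\leq\exp\sum_{j\geq n}\lambda^2/(r_j^{(n)})^2\leq e^{C\lambda^2/n}\,.
\]
For $\lambda=(b-1)n/4$ and $\varepsilon\leq1/2$, they also give $\E_{\QQ_n}\exp(\lambda\sum_{|j-n|\leq\varepsilon n}e_j)\leq2^{2\varepsilon n+1}$. Since $\log(h_j/h_{j+1})=e_j$, the claim follows from Markov's inequality if $\varepsilon$ is small compared with $\delta$.

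c) Put $B_j=\Phi_j/\Phi_j^*$. The Szeg\H{o} recurrence reads
\[
\Phi_{j+1}^*=(1-\alpha_jzB_j)\Phi_j^*\,,\qquad B_{j+1}=\frac{zB_j-\overline\alpha_j}{1-\alpha_jzB_j}\,.
\]
Fix $\tau\in(t,1)$ and $|z|=\tau$. Then $|B_{j+1}|\leq\tau|B_j|+|\alpha_j|$, whence
\begin{equation}\label{Bj}
|B_j|^2\leq C\tau^j+C\sum_{i<j}\tau^{j-i}e_i\,.
\end{equation}
Given $\alpha_0,\ldots,\alpha_{j-1}$ and $|\alpha_j|$, the term $\log(1-\alpha_jzB_j)$ has mean zero and modulus at most $C|\alpha_j||B_j|$. Its second moment is $O(j^{-2})$. By martingale convergence in $L^2$ of the circle $|z|=\tau$, $\log\Phi_j^*$ converges almost surely, locally uniformly in the unit disk, to a function $\log\Phi_\infty^*$.

We claim that $\log\Phi_\infty^*=-\psi_+$. Almost surely $e_j\to0$. So Lemma \ref{analytic} shows that $\log\Phi_\infty^*+\psi_+$ does not change when a real trigonometric polynomial with mean zero is added to $\psi$. By the zero-one law this function is deterministic. It is invariant under rotations and vanishes at $0$, so it is zero.

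It remains to bound $U(z)=\log|\Phi_\infty^*(z)/\Phi_n^*(z)|=\sum_{j\geq n}\log|1-\alpha_jzB_j|$ under $\QQ_n$. Since $\E|\alpha_j|^{2i}\leq i!/(r_j^{(n)})^i$, the conditional expectation of $|1-\alpha_jzB_j|^\lambda$ given $\alpha_0,\ldots,\alpha_{j-1}$ is at most
\[
\E\cosh(C\lambda|\alpha_j||B_j|)\leq\exp(C\lambda^2|B_j|^2/j)\,,\qquad\lambda\in\mathbb{R}\,.
\]
By (\ref{Bj}), $\sum_{j\geq n}|B_j|^2/j\leq CR+C\tau^{n/2}$, where $R=\sum_{i\geq n/2}e_i/i$. For small $\vartheta>0$, (\ref{rate}) gives $\E e^{\vartheta n^2R}\leq e^{C\vartheta n}$. Hence, for a suitable $C_0$, the event $A=\{R\leq C_0/n\}$ has overwhelming probability. The exponential supermartingale inequality yields $\E(e^{\lambda U(z)};A)\leq e^{C\lambda^2/n}$ for $|z|=\tau$ and all real $\lambda$. By Jensen's inequality,
\[
\E\Big(\exp\Big(\lambda\int|U(\tau z)|\,d\nu(z)\Big);A\Big)\leq2e^{C\lambda^2/n}\,.
\]
Taking for $\lambda$ a small multiple of $n$, we see that $\int|U(\tau z)|d\nu$ is less than any given positive number with overwhelming probability. The Schwarz formula completes the proof. \hfill $\Box$

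\medskip
When $\beta=2$ we put $\psi=0$, $M=\nu$, and $\eta_n=1$. Then Lemma \ref{reference} is trivial, and what follows applies without change.

\section{Proof of Theorem \ref{circle}}

In this section $w$ satisfies the hypothesis of Theorem \ref{circle}.

\begin{lem}\label{key}
For every $\delta>0$ there is $\varepsilon>0$ such that, with overwhelming probability,
\[
\Big|\log\frac{h_j(wM)}{G(w)\eta_n}\Big|\leq\delta\,,\qquad|j-n|\leq\varepsilon n\,.
\]
\end{lem}

{\bf Proof.} We may assume that $G(w)=1$. Put $Y_j=\log(D_j(wM)/D_j(M))$. Then $e^{Y_j}$ is the conditional expectation of $\prod_iw(z_i)$ given $\psi$, under $\mathbb{J}_j$. Let $a=\min(1,s/2)$. By Lemma \ref{bounds} c), and Jensen's inequality in the second case,
\[
\E_{\QQ_j}e^{Y_j}=e^{o(j)}\,,\qquad\E_{\QQ_j}e^{-aY_j}\leq\E_j^1\prod_iw(z_i)^{-a}=e^{o(j)}\,.
\]
Thus $\QQ_j(|Y_j|>y)\leq e^{-ay+o(j)}$.

Let $k=\lfloor\varepsilon n\rfloor$. By Lemma \ref{reference} a), there is $C_1$, independent of $\varepsilon$, such that with overwhelming probability
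\[
|Y_j|\leq C_1\varepsilon^2n\,,\qquad j=n\pm k,\ n\pm2k\,.
\]
The point is that this bound is quadratic in $\varepsilon$. Since $h_j(wM)$ decreases with $j$,
\[
\log h_{n-k}(wM)\leq\frac1k\sum_{j=n-2k}^{n-k-1}\log h_j(wM)=\frac{Y_{n-k}-Y_{n-2k}}k+\frac1k\sum_{j=n-2k}^{n-k-1}\log h_j(M)\,.
\]
If $\varepsilon$ is small, Lemma \ref{reference} b) shows that the right hand side is at most $3C_1\varepsilon+\log\eta_n+\delta/2$ with overwhelming probability. In the same way, averaging over $n+k\leq j<n+2k$, we get $\log h_{n+k}(wM)\geq-3C_1\varepsilon+\log\eta_n-\delta/2$. Take $\varepsilon\leq\delta/(6C_1)$ and use the monotonicity once more. \hfill $\Box$

\begin{pro}\label{quenched}
Let $\rho>1$, $t<1$, and $\delta>0$. There is $c>0$ such that the following holds with overwhelming probability. For all $u\in\A_\rho$ with $\|u\|\leq cn$, the measure $\mu=we^uM$ satisfies
\[
\Big|\log\frac{h_j(\mu)}{G(w)\eta_n}\Big|\leq\delta\,,\qquad
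|\log\Phi_n^*(z;\mu)+(\ell+u+\psi)_+(z)|\leq\delta\,,
\]
for $|j-n|\leq cn$ and $|z|\leq t$.
\end{pro}

{\bf Proof.} Let $\delta'>0$ be small. Choose a real trigonometric polynomial $g$ with $\int|g-\ell|d\nu\leq\delta'$, and put $v=\min(w,e^g)$. Lemma \ref{key} applies to $w$, $e^g$, and $v$. So, with overwhelming probability, $h_n(wM)$ and $h_n(e^gM)$ are at most $(1+C\delta')h_n(vM)$.

Since $v\leq w$ and $v\leq e^g$, Lemma \ref{extremal} for the measure $vM$ applies to both $\Phi_n^*(\cdot\,;wM)$ and $\Phi_n^*(\cdot\,;e^gM)$. Their quotient is therefore $1+O(\sqrt{\delta'})$ in $|z|\leq t$. By Lemmas \ref{analytic} and \ref{reference} b),
\[
\log\Phi_n^*(z;e^gM)=\log\Phi_n^*(z;M)-g_+(z)+O(\sqrt{\delta'})\,.
\]
Moreover, $g_+-\ell_+=O(\delta')$ in $|z|\leq t$. Together with Lemma \ref{reference} c), this proves the statement for $u=0$.

For general $u$, apply Lemma \ref{analytic} to $wM$ with $k=\lfloor\varepsilon n/2\rfloor$, where $\varepsilon$ is given by Lemma \ref{key}. Its hypotheses hold for large $n$ if $c<(\varepsilon/8)\log\rho$. \hfill $\Box$

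\medskip
We can now prove the theorem. Let $u_n\in\A_\rho$ be any sequence with $\|u_n\|=o(\sqrt n)$. Multiply $\mathbb{J}_n$ by $\prod_i(we^{u_n})(z_i)$ and normalize. We denote the resulting law by $\PP_n^{u_n}$, and its expectation by $\E^{u_n}$. Under this law, $z$ is the gas with weight $we^{u_n}$. Given $\psi$, it is the orthogonal ensemble of $\mu_n=we^{u_n}M$. The conditional law of $\psi$ given $z$ is the same as under $\mathbb{J}_n$.

By Jensen's inequality, the normalizing constant is at least $G(w)^n$. Take $1<p'<p$ and $q$ with $1/p'+2/q=1$. For an event $A$ determined by $\psi$, H\"older's inequality and Lemma \ref{bounds} give
\[
\PP_n^{u_n}(A)\leq\QQ_n(A)^{1/q}\Big(\E_n^1\prod_iw(z_i)^{p'}\Big)^{1/p'}e^{qV(u_n)}\,G(w)^{-n}=\QQ_n(A)^{1/q}e^{o(n)}\,.
\]
Consequently, the conclusions of Proposition \ref{quenched} hold with $\PP_n^{u_n}$-probability tending to one.

Take first $u_n=0$. By (\ref{mixture}), $Z_{n+1}(w)/Z_n(w)$ is the expectation of $h_n(wM)$ under $\PP_n^0$, and its inverse is the expectation of $1/h_n(wM)$ under $\PP_{n+1}^0$. Both variables are positive, so
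\[
\frac{Z_{n+1}(w)}{Z_n(w)}\geq(1-o(1))G(w)\eta_n\,,\qquad\frac{Z_n(w)}{Z_{n+1}(w)}\geq\frac{1-o(1)}{G(w)\eta_{n+1}}\,.
\]
Hence $Z_{n+1}(w)/Z_n(w)\sim G(w)\eta_n$. This holds also for $w=1$, and (\ref{szego}) follows.

Let us return to general $u_n$, and set
\[
\varepsilon_j=\E^{u_n}(X_j\,|\,\psi)-j\big(\widehat\ell+\widehat u_n+\widehat\psi\big)(j)\,.
\]
We have $\log\Phi_n^*(z;\mu_n)=-\sum_j(\sum_i\overline\zeta_i^{\,j})z^j/j$. By Proposition \ref{quenched}, Cauchy's estimates, and Lemma \ref{moments}, each $\varepsilon_j$ tends to zero in probability. For every $t<1$, with probability tending to one, we also have $|\varepsilon_j|\leq2jt^{-j}$ for all $j$. Put
\[
\xi_j=X_j-\E^{u_n}(X_j\,|\,\psi)\,,\qquad\xi_j'=j\widehat\psi(j)-\gamma^2X_j/2\,.
\]
These variables have mean zero and variance at most $j$. Since $1-\gamma^2/2=\beta/2$,
\begin{equation}\label{closing}
\frac\beta2X_j-j\widehat u_n(j)=j\widehat\ell(j)+\varepsilon_j+\xi_j+\xi_j'\,.
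\end{equation}
It follows that, for every $t<1$,
\begin{equation}\label{tight}
\sum_{j\geq1}t^j\Big|X_j-\frac2\beta j\widehat u_n(j)\Big|\quad\mbox{is tight under }\PP_n^{u_n}\,.
\end{equation}

Let $v_n$ be a bounded sequence in $\A_\rho$, and put $S_n=S(v_n)-2V(u_n,v_n)$. Applying (\ref{tight}) to $u_n+v_n$, we find $K$ such that, for large $n$,
\[
\frac12\leq\PP_n^{u_n+v_n}(S_n\leq K)=\frac{\E^{u_n}(e^{S_n};S_n\leq K)}{\E^{u_n}e^{S_n}}\leq\frac{e^K}{\E^{u_n}e^{S_n}}\,.
\]
Therefore,
\begin{equation}\label{expmom}
\sup_n\E^{u_n}\exp\big(S(v_n)-2V(u_n,v_n)\big)<\infty\,.
\end{equation}

Now let $u_n=u$ be fixed. By (\ref{expmom}) each $X_j$ is bounded in $L^2$, and by (\ref{closing}) so is $\varepsilon_j$. Hence $\E^u\varepsilon_j\to0$, and taking expectations in (\ref{closing}) we obtain
\[
\lim_{n\to\infty}\E^uX_j=\frac2\beta\,j\big(\widehat\ell(j)+\widehat u(j)\big)\,.
\]
If $u$ is a trigonometric polynomial, it follows that
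\[
\log\E_n^we^{S(u)}=\int_0^1\E^{\theta u}S(u)\,d\theta\longrightarrow V(u)+2V(u,\ell)\,;
\]
the integrand increases with $\theta$, so bounded convergence applies.

Thus, under $\E_n^w$, the $X_j$ converge jointly in law to independent complex Gaussian variables, rotation invariant about their means $(2/\beta)j\widehat\ell(j)$, with variances $(2/\beta)j$. By (\ref{tight}), the convergence in law takes place in each of the spaces with norm $\sum_jt^j|X_j|$, $t<1$. If $f$ is analytic near $\T$ and $\widehat f(0)=0$, then $\sum_if(z_i)$ is a continuous functional on one of these spaces. Its exponential is bounded in $L^2$ by (\ref{expmom}). This proves (\ref{clt}). \hfill $\Box$

\medskip
To couple several gases, we need one more estimate.

\begin{lem}\label{ui}
Assume in addition that $w$ is bounded. Let $c_j\geq0$ satisfy $\sup_jc_j<1$ and $c_j=O(\tau^j)$ for some $\tau<1$. Then
\[
\limsup_{n\to\infty}\E_n^w\exp\Big(\frac\beta2\sum_{j\geq1}c_j\frac{|X_j|^2}j\Big)<\infty\,.
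\]
\end{lem}

{\bf Proof.} Choose $\rho>1$ with $\rho^2\tau<1$, and $q>1$ with $q\sup c_j<1$. We claim that, for each $\delta>0$,
\begin{equation}\label{subg}
\limsup_{n\to\infty}\,\sup_{u\in\A_\rho}\big(\log\E_n^we^{S(u)}-qV(u)-\delta\|u\|^2\big)<\infty\,.
\end{equation}
It suffices to test (\ref{subg}) on sequences $u_n$ for which either $\|u_n\|^2\geq cn$ or $\|u_n\|=o(\sqrt n)$.

In the first case, H\"older's inequality and Lemma \ref{bounds} give $\log\E_n^we^{S(u_n)}\leq qV(u_n)+o(n)$; here we use that all positive powers of $w$ are integrable. In the second case, apply (\ref{expmom}) to $\theta_nu_n$ and $v_n=u_n/\|u_n\|$, with arbitrary $\theta_n\in[0,1]$. By Jensen's inequality,
\[
\E^{\theta u_n}S(u_n)\leq2\theta V(u_n)+C\|u_n\|
\]
uniformly in $\theta\in[0,1]$. Integrating in $\theta$, we get $\log\E_n^we^{S(u_n)}\leq V(u_n)+C\|u_n\|$. This proves (\ref{subg}).

Let $u$ be a random element of $\A_\rho$ whose coefficients $\widehat u(j)$, $j\geq1$, are independent rotation invariant Gaussian variables with variances $\beta c_j/(2j)$. The expectation in the statement is the mean of $\E_n^we^{S(u)}$ over $u$. The mean of $e^{q'V(u)}$ is $\prod_j(1-q'c_j)^{-1}$, which is finite for some $q'>q$. The mean of $e^{\delta\|u\|^2}$ is finite for small $\delta$ by Fernique's theorem. We conclude by (\ref{subg}) and H\"older's inequality. \hfill $\Box$

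\section{Proof of Theorem \ref{main}}

Let $\mathcal{M}$ be the $m\times m$ matrix with entries $1/2$ next to the diagonal and zero elsewhere. Its spectral radius is less than one. Harmonic extension does not increase oscillation, so successive approximations for (\ref{bvp}),modulo constants, converge at least as fast as the powers of $\mathcal{M}$. This gives the existence and uniqueness of the $\mathcal{F}_k$, and their continuous dependence on $u\in L^1$.

Let $U^\lambda$ denote the logarithmic potential of $\lambda$, ${\rm Bal}_k$ the balayage from $\Omega_k$ onto $\Gamma_k$, and $\omega_1$ the equilibrium measure of $\Gamma_1$. By the same iteration, the system
\[
\lambda_k=\tfrac12{\rm Bal}_k(\lambda_{k-1}+\lambda_{k+1})+\tfrac{m+1}2\,\delta_{k,1}\,\omega_1\,,\qquad\lambda_0=\lambda_{m+1}=0\,,
\]
has a solution in positive measures, and $\lambda_k$ has mass $m+1-k$. Being an average of harmonic measures, $\lambda_k$ has a positive analytic density on $\Gamma_k$. Moreover,
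\begin{equation}\label{equil}
2U^{\lambda_k}-U^{\lambda_{k-1}}-U^{\lambda_{k+1}}=\mbox{const}\quad\mbox{on }\Gamma_k\,.
\end{equation}

As in \cite{Shc}, we change variables so as to flatten these measures. Let $\phi_k:\T\to\Gamma_k$ be an analytic diffeomorphism taking $\nu$ to $\lambda_k/(m+1-k)$, and write $x_{k,i}=\phi_k(z_{k,i})$. We identify functions and measures on $\Gamma_k$ and $\T$ by means of $\phi_k$. The kernels
\[
L_k(z,z')=\log\Big|\frac{\phi_k(z)-\phi_k(z')}{z-z'}\Big|\,,\qquad L_k^*(z,z')=\log|\phi_k(z)-\phi_{k+1}(z')|
\]
are real analytic on $\T^2$. For a vector of measures $\xi$, put
\[
W(\xi)=\frac\beta2\Big(\sum_{k=1}^m\iint L_k\,d\xi_kd\xi_k-\sum_{k=1}^{m-1}\iint L_k^*\,d\xi_kd\xi_{k+1}\Big).
\]
In the new variables, (\ref{gas}) is the product of $m$ independent circular gases with weights $w_k|\phi_k'|^{1-\beta/2}$, multiplied by $e^W$ evaluated at the counting measures.

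Write $N_k=(m+1-k)n_m+d_k$. The $d_k$ are bounded, so we may split $\Lambda$ into finitely many parts and assume that they are constant. From now on, let $\xi_k=\sum_i\delta_{z_{k,i}}-N_k\nu$, and expand $W$ at the counting measures $N_k\nu+\xi_k$. In the term linear in $\xi_k$, the part proportional to $n_m$ vanishes by (\ref{equil}), because $\xi_k$ has mass zero. What remains of that term is the integral of a fixed analytic function. Therefore,
\begin{equation}\label{reduction}
\E\,H=\frac{\E^\otimes(He^{W(\xi)})}{\E^\otimes e^{W(\xi)}}\,,\qquad\E^\otimes=\bigotimes_k\E_{N_k}^{v_k}\,,\qquad v_k=w_ke^{a_k}\,,
\end{equation}
where the $a_k$ are real analytic and do not depend on the weights.

Let $X_{k,j}$, $j\geq1$, be the Fourier coefficients of $\xi_k$, and $|\xi|^2=\sum_{k,j}|X_{k,j}|^2/j$. Let $I$ denote the logarithmic energy in the plane. For distributions of mass zero with $|\xi|<\infty$,
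\[
\mathcal{E}(\xi):=|\xi|^2-\frac2\beta W(\xi)=\frac12\Big(I(\xi_1)+\sum_{k=1}^{m-1}I(\xi_k-\xi_{k+1})+I(\xi_m)\Big),
\]
where $\xi_k$ is placed on $\Gamma_k$. This form is positive for $\xi\neq0$. The coefficients of $W$ in the variables $X_{k,j},X_{k',l}$ are $O(\tau^{2(j+l)})$ for some $\tau<1$. In particular $W$ is compact, and so $W(\xi)\leq\kappa(\beta/2)|\xi|^2$ with $0\leq\kappa<1$. Separating the modes with $j\leq J$, we obtain for every configuration
\[
W(\xi)\leq\kappa\frac\beta2\sum_k\sum_{j\leq J}\frac{|X_{k,j}|^2}j+C\tau^J\sum_{k,j}\tau^j|X_{k,j}|^2\,.
\]
Fix $J$ large. Then Lemma \ref{ui}, applied to each factor of $\E^\otimes$, shows that $\E^\otimes e^{qW(\xi)}$ is bounded for some $q>1$ and all large $|{\bf n}|$.

Let $f=(f_1,\ldots,f_m)$ be complex functions analytic near the curves, and $\langle f,\xi\rangle=\sum_k\int f_kd\xi_k$. By (\ref{expmom}) and H\"older's inequality, $e^{W(\xi)+\langle f,\xi\rangle}$ is uniformly integrable under $\E^\otimes$. The exponent is continuous for the norm $\sum t^j|X_{k,j}|$ if $t$ is close to one. By section 4, we may pass to the limit in (\ref{reduction}), replacing $\xi$ by its Gaussian limit. Completing the square, we get
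\begin{equation}\label{gauss}
\lim_{{\bf n}\in\Lambda}\E\,e^{\langle f,\xi\rangle}=\exp\Big(\tfrac12\langle f,\chi[f]\rangle+\langle f,\chi[\log v]\rangle\Big).
\end{equation}
Here $\chi[u]$ is the maximizer of $\langle u,\xi\rangle-(\beta/2)\mathcal{E}(\xi)$. That is, it is the solution with mass zero of
\begin{equation}\label{response}
\frac\beta2\big(2U^{\chi_k}-U^{\chi_{k-1}}-U^{\chi_{k+1}}\big)=u_k+\mbox{const}\quad\mbox{on }\Gamma_k\,.
\end{equation}
This defines $\chi[u]$ for real analytic $u$, and the square is first completed for such data. Since the coefficients of $W$ decay geometrically, $\langle f,\chi[u]\rangle$ and the Gaussian integrals extend by continuity to $u\in L^1$. The map $\chi$ is extended linearly to complex $u$.

For real analytic $u$, (\ref{response}) says that the functions $\exp\int\log(z-x)\,d\chi_k[u](x)$ solve (\ref{bvp}). By uniqueness, continuity, and linearity,
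\begin{equation}\label{Fk}
\mathcal{F}_k(z;u)=\exp\int\log(z-x)\,d\chi_k[u](x)\,,\qquad z\in\Omega_k\,,
\end{equation}
for all $u\in L^1$.

Finally, let $f^z$ have $k$-th component $\log(z-x)$ and the other components zero. Then
\[
Q_{{\bf n},k}(z)=\exp\Big(N_k\int\log(z-\phi_k)\,d\nu\Big)\,\E\,e^{\langle f^z,\xi\rangle}\,.
\]
The last factor is analytic in $\Omega_k$, including at $\infty$. It is locally uniformly bounded, because (\ref{expmom}) allows $v_n$ to vary. By Vitali's theorem, it converges locally uniformly to the zero free function given by (\ref{gauss}).

The same holds for $\widetilde Q_{{\bf n},k}$, with $\log v$ replaced by $\log v+u$. Dividing and using (\ref{Fk}), we obtain (\ref{rel}). The limit does not depend on the $d_k$.

If $\widetilde w_k=r_kw_k$, then $u_k=\log r_k$ is analytic near $\Gamma_k$. Up to a nonzero factor, the mass of the perturbed measure is $\E e^{\langle u,\xi\rangle}$, which has a nonzero limit by (\ref{gauss}). Moreover,
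\[
\frac{\widetilde Q_{{\bf n},k}(z)}{Q_{{\bf n},k}(z)}=\frac{\E\,e^{\langle f^z+u,\xi\rangle}}{\E\,e^{\langle f^z,\xi\rangle}\,\E\,e^{\langle u,\xi\rangle}}\longrightarrow e^{\langle f^z,\chi[u]\rangle}=\mathcal{F}_k(z;u)\,,
\]
again locally uniformly. \hfill $\Box$

\section{Failure of Szeg\H{o}'s theorem for $\beta=4$}

\begin{theo}\label{four}
Let $\beta=4$. There is a continuous weight $w\geq1/2$ on $\T$ for which the sequence in $(\ref{szego})$ is unbounded.
\end{theo}

{\bf Proof.} Let $I_n=\{\pm\frac12,\ldots,\pm(n-\frac12)\}$. De Bruijn's formula \cite{dB}, applied to the confluent Vandermonde determinant, expresses $Z_n(w)$ as a Pfaffian. Squaring it,
\[
Z_n(w)^2=|\det B_{I_n}|\,,\qquad B_{j,l}=(j+l)\,\widehat w(j-l)\,,
\]
where $B_I$ is the principal submatrix with indices in $I$. In particular, $Z_n(1)/Z_{n-1}(1)=2n-1$.

Fix a positive trigonometric polynomial $w_0$ and a small $\varepsilon>0$, and let $w=w_0+\varepsilon(z^N+z^{-N})$. We claim that
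\begin{equation}\label{jump}
Z_N(w)/Z_{N-1}(w)\geq cN^2
\end{equation}
for all large $N$. Here and below the constants depend on $w_0$ and $\varepsilon$.

Let $I$ be either $I_N$ or $R=I_{N-1}\setminus\{\pm\frac12\}$. Each $j\in I$ has exactly one partner $j'\in I$ with $|j-j'|=N$, and $j'$ has the opposite sign. Write $B_I=B^0+B^1$, where $B^0$ is the band matrix coming from $w_0$, and $B^1_{j,j'}=\varepsilon(j+j')$. Let $\Sigma={\rm diag}({\rm sign}\,j)$. Then $\Sigma B^1$ is skew-Hermitian. The matrix $\Sigma B^0$ differs from $(2\sqrt{|jl|}\,\widehat w_0(j-l))$ by a band matrix with bounded entries. Thus, if $y=B_Ix$,
\[
\|x\|\|y\|\geq\re\langle\Sigma y,x\rangle\geq2\min w_0\sum_j|j||x_j|^2-C\|x\|^2\,.
\]
Split $x=x'+x''$, where $x'$ carries the indices $|j|<N/4$. The last inequality gives
\[
\|x''\|^2\leq C\|x\|(\|x\|+\|y\|)/N\,.
\]
For $|j|<N/4$ we have $|j+j'|\geq N/2$ and $y_{j'}=\varepsilon(j+j')x_j+(B^0x'')_{j'}$. Hence $\|x'\|\leq C(\|y\|/N+\|x''\|)$. The two estimates together show that $\|B_I^{-1}\|\leq C/N$ for large $N$.

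By Jacobi's identity, $\det B_R/\det B_{I_N}$ is a minor of order four of $B_{I_N}^{-1}$, so it is $O(N^{-4})$. On the other hand, the partners of $\pm\frac12$ do not belong to $I_{N-1}$. The two corresponding rows of $B_{I_{N-1}}$ therefore have bounded norm, and Schur's formula gives $\det B_{I_{N-1}}/\det B_R=O(1)$. This proves (\ref{jump}).

Now take $w=1+\sum_{i\geq1}2^{-i-2}(z^{N_i}+z^{-N_i})$. By (\ref{jump}), we can choose successively $N_i\geq2N_{i-1}$ so large that $Z_{N_i}/Z_{N_i-1}\geq iN_i$ for the $i$-th partial sum. The later terms do not affect this quotient, because $Z_n$ involves only Fourier coefficients of order less than $2n$. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant. {\em Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid}. Ann. of Math. {\bf 199} (2024), 259-299.

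\bibitem{Apt} A.I. Aptekarev. {\em Strong asymptotics of multiply orthogonal polynomials for Nikishin systems}. Sb. Math. {\bf 190} (1999), 631-669.

\bibitem{BP} N. Berestycki and E. Powell. {\em Gaussian Free Field and Liouville Quantum Gravity}. Cambridge Univ. Press, 2025.

\bibitem{BGK} G. Borot, A. Guionnet, and K.K. Kozlowski. {\em Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction}. Int. Math. Res. Not. (2015), 10451-10524.

\bibitem{BH} P. Br\"and\'en and J. Huh. {\em Lorentzian polynomials}. Ann. of Math. {\bf 192} (2020), 821-891.

\bibitem{dB} N.G. de Bruijn. {\em On some multiple integrals involving determinants}. J. Indian Math. Soc. {\bf 19} (1955), 133-151.

\bibitem{CN} R. Chhaibi and J. Najnudel. {\em On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$, $(\gamma\leq1)$}. arXiv:1904.00578.

\bibitem{CJ} K. Courteaut and K. Johansson. {\em Partition function for the 2d Coulomb gas on a Jordan curve}. arXiv preprint, 2023.

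\bibitem{Gor} S.M. Gorbunov. {\em Gessel-type expansion for the circular $\beta$-ensemble and central limit theorem for the sine-$\beta$ process for $\beta\leq2$}. arXiv preprint, 2025.

\bibitem{GV} F. G\"otze and M. Venker. {\em Local universality of repulsive particle systems and random matrices}. Ann. Probab. {\bf 42} (2014), 2207-2242.

\bibitem{JM} T. Jiang and S. Matsumoto. {\em Moments of traces of circular beta-ensembles}. Ann. Probab. {\bf 43} (2015), 3279-3336.

\bibitem{Joh} K. Johansson. {\em On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations}. Bull. Sci. Math. {\bf 112} (1988), 257-304.

\bibitem{Kah} J.-P. Kahane. {\em Sur le chaos multiplicatif}. Ann. Sci. Math. Qu\'ebec {\bf 9} (1985), 105-150.

\bibitem{Kui} A.B.J. Kuijlaars. {\em Multiple orthogonal polynomial ensembles}. Contemp. Math. {\bf 507} (2010), 155-176.

\bibitem{Lam} G. Lambert. {\em Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications}. Electron. J. Probab. {\bf 26} (2021), paper 7.

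\bibitem{LN} G. Lambert and J. Najnudel. {\em Subcritical multiplicative chaos and the characteristic polynomial of the C$\beta$E}. arXiv preprint, 2024.

\bibitem{LL} A. L\'opez Garc\'ia and G. L\'opez Lagomasino. {\em Relative asymptotic of multiple orthogonal polynomials for Nikishin systems}. arXiv:0802.0722.

\bibitem{LL2} A. L\'opez Garc\'ia and G. L\'opez Lagomasino. {\em Relative asymptotics of multiple orthogonal polynomials for Nikishin systems of two measures}. arXiv:2407.16738.

\bibitem{Mac} I.G. Macdonald. {\em Symmetric Functions and Hall Polynomials}. 2nd ed., Oxford Univ. Press, 1995.

\bibitem{MNT} A. M\'at\'e, P. Nevai, and V. Totik. {\em Extensions of Szeg\H{o}'s theory of orthogonal polynomials, II, III}. Constr. Approx. {\bf 3} (1987), 51-72, 73-96.

\bibitem{Sch} A. Schmid. {\em Diffusion and localization in a dissipative quantum system}. Phys. Rev. Lett. {\bf 51} (1983), 1506-1509.

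\bibitem{Shc} M. Shcherbina. {\em Change of variables as a method to study general $\beta$-models: bulk universality}. J. Math. Phys. {\bf 55} (2014), 043504.

\bibitem{Sim} B. Simon. {\em Orthogonal Polynomials on the Unit Circle, Part 1}. Amer. Math. Soc., 2005.

\end{thebibliography}
\end{document}
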